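# Unit groups of modular group algebras need not involve $C_p\wr G'$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a field of characteristic $p$ and $G$ a finite $p$-group. In 1990 Shalev asked whether the wreath product $C_p\wr G'$ is always a section of the normalized unit group $V(KG)$. We show that the answer is negative for every prime $p$ and every finite field $K$. Our counterexamples are metabelian. For the same groups the answer is positive over all sufficiently large fields, so the property depends on $K$ as well as on $G$. For odd $p$ we also give counterexamples of class two and exponent $p$.

## Introduction

Let $G$ be a finite $p$-group and $K$ a field of characteristic $p$. Write $I(KG)$ for the augmentation ideal of $KG$ and $V(KG)=1+I(KG)$ for the normalized unit group. A group is *involved* in $V(KG)$ if it is a quotient of a subgroup of $V(KG)$.

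Coleman and Passman [5] showed that $C_p\wr C_p$ is involved in $V(KG)$ whenever $G$ is nonabelian. Larger wreath products were found by Mann and Shalev [13], [14], [18]. The cases in which $C_p\wr C_p$ is not a subgroup were determined by Bagiński [1] for odd $p$ and by Bovdi and Dokuchaev [3] for $p=2$. In [16] Shalev asked:

*Is $C_p\wr G'$ always involved in $V(KG)$?*

He proved that it is when $p$ is odd and $G'$ is cyclic [17]. Konovalov proved the same for $2$-groups of maximal class [11], and for $2$-groups with cyclic $G'$ and a central involution outside $G'$ [12]. The question arose from the study of the nilpotency class of $V(KG)$, since the class of $C_p\wr G'$ is the nilpotency index of $I(KG')$ [4]. The lower bound for the class which a positive answer would give is true. It follows from Du's theorem [6] and the equality of the two Lie nilpotency indices ([2] for $p>3$, the preprint [7] for $p=2,3$).

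In this paper we answer Shalev's question in the negative. Let $Q$ be elementary abelian of order $N=p^{16}$. Let $A$ be the direct sum of $k$ copies of the augmentation ideal of $\mathbb ZQ$, and let $A_1=[A,Q]$. For a power $q$ of $p$ put
$$G(k,q)=(A/qA_1)\rtimes Q .$$
The commutator subgroup $A_1/qA_1$ is a direct product of $k(N-1)$ cyclic groups of order $q$.

**Theorem 1.** *Let $p$ be any prime and $K$ a finite field of characteristic $p$. Let $G=G(k,q)$, where $k$ is large in terms of $K$, and $q$ is large in terms of $K$ and $k$. Then $C_p\wr G'$ is not involved in $V(KG)$.*

For odd $p$ the failure occurs already in class two, and by a wide margin.

**Theorem 2.** *There is a number $d_0$ with the following property. Let $p$ be odd, and let $G$ be the free group of rank $d\ge d_0$ in the variety of groups of class at most two and exponent $p$. If $E$ is elementary abelian and $C_p\wr E$ is involved in $V(\mathbb F_pG)$, then*
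$$|E|<|G'|^{1-10^{-8}} .$$
*On the other hand, such an $E$ exists with $|E|\ge|G'|^{1/2}$.*

The finiteness of $K$ cannot be omitted from Theorem 1.

**Theorem 3.** *Let $G=AQ$ be a nonabelian finite $p$-group, where $A$ is any abelian normal subgroup and $Q$ is any abelian subgroup.*

(i) *If $A\cap Q=1$ and $G'$ is a direct factor of $A$, then $C_p\wr G'$ is involved in $V(\mathbb F_pG)$.*

(ii) *In all cases $C_p\wr G'$ is involved in $V(KG)$ if $K$ is infinite, or finite and sufficiently large.*

Thus for the groups $G(k,q)$ the answer to Shalev's question depends on the field, unlike the property studied in [3]. We do not know whether there is a counterexample over an infinite field, or one of class two for $p=2$. The proof of Theorem 1 uses compactness and gives no explicit bound for $q$.

Theorems 1 and 2 have a common plan. If the wreath product is involved, then certain conjugation operators on $KG$ induce commuting operators on its base group. We construct a noncommutative polynomial which vanishes on the former but not on the latter. The filtrations used are of Jennings type [10]. Lemma 3 adapts the familiar proof that a proper quotient of a prime PI-algebra has smaller growth, and the estimate (5) is taken from Hochster and Huneke [8]. The identity (6) is of Capelli type. The use of auxiliary central elements in Theorem 3 has a precedent in [12].

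We write $[a,b]=a^{-1}b^{-1}ab$ and denote by $\Bbbk$ an algebraic closure of $\mathbb F_p$. For a polynomial $F$ in noncommuting variables $X_i$, let $\overline F$ be its image in commuting variables $x_i$. The *initial monomial* $\operatorname{in}(f)$ of a polynomial $f\ne0$ is the lexicographically first among its monomials of least degree. It is multiplicative. If all exponents in $\operatorname{in}(f)$ are less than $q$, then $f$ is nonzero in
$$\Bbbk[x_1,\dots,x_r]/(x_1^q,\dots,x_r^q)\cong\Bbbk[C_q^{\,r}].$$
An $n$-dimensional space of polynomials has exactly $n$ initial monomials. Standard commutative algebra is used as in [15].

## 1. Preliminary results

**Lemma 1.** *Fix $0<\delta\le1$ and $l$, and put $D=\lfloor\delta s/8\rfloor$, $a=\lfloor\delta D/4\rfloor$. Let $s$ be large, and let $L_1,\dots,L_l$ be spaces of linear forms in $x_1,\dots,x_s$ of dimension at least $\delta s$. Then some form of degree $D$ lies in all the ideals $(L_j)^a$ and has a squarefree initial monomial.*

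*Proof.* The codimension $\kappa_j$ of $(L_j)^a$ in degree $D$ is the number of monomials of degree $D$ which have degree less than $a$ in a given set of $\dim L_j$ variables. Give these variables the value $1/2$ and the others the value $1$. Then $\kappa_j\le2^ah_D$, where $h_D$ is the value of the complete symmetric polynomial.

All power sums of these values are at most $\sigma=s-\delta s/2$. Hence $\sum h_nz^n$ is dominated coefficientwise by $(1-z)^{-\sigma}$, and $h_D\le(\sigma+D)^D/D!$. Therefore
$$\frac{\kappa_j}{\binom sD}\le2^a\Bigl(\frac{\sigma+D}{s-D}\Bigr)^D\le2^a(1-\delta/4)^D\le2^a\exp(-a).$$
For large $s$ we get $\sum_j\kappa_j<\binom sD$. So some squarefree monomial is an initial monomial of the intersection. ∎

**Lemma 2.** *Let an elementary abelian $p$-group $Q$ of order $N$ act linearly on a finite-dimensional $\Bbbk$-space $E$. Let $\Delta(X)$ be a monic $Q$-invariant polynomial of degree $N$ over the function field $\Bbbk(E)$. If a linear form $\varphi$ on $E$ is a difference of two roots of $\Delta$, then its annihilator in $\Bbbk Q$ has dimension at least $N/(2p)$.*

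*Proof.* Write $\varphi=\lambda-\lambda'$, and let $f,f'$ be the minimal polynomials of these roots. Then $f'(X)=f(X+\varphi)$, so they have the same degree $d$.

Let $d=1$. If one of $\lambda,\lambda'$ has a regular $Q$-orbit, this orbit consists of all the roots. Then $\varphi=(1-g)\lambda$ for some $g\in Q$. Either $\varphi=0$, or $\varphi$ is killed by the ideal generated by $(g-1)^{p-1}$, which has dimension $N/p$. If neither orbit is regular, then $\lambda$ and $\lambda'$ are fixed by nontrivial elements $g$ and $h$. Now $\varphi$ is killed by $g-1$ if $\langle g\rangle=\langle h\rangle$, and by $(g-1)(h-1)$ otherwise. In both cases we obtain an ideal of dimension at least $N(1-1/p)^2\ge N/4$.

Let $d\ge2$. Form a graph whose vertices are the $Q$-translates of $f$ and $f'$, joining $gf$ to $gf'$ by an edge labelled $g\varphi$. There are at most $N/d$ vertices. For a vertex $f_0$, the elements $\psi\in\Bbbk(E)$ with $f_0(X+\psi)=f_0(X)$ form an $\mathbb F_p$-space. It acts freely on the roots of $f_0$, so its dimension is at most $\log_2d$. This space and the labels of a spanning tree span all the labels in the component of $f_0$. A component with $b$ vertices thus contributes dimension at most $b-1+\log_2d\le b\log_2d$. Hence
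$$\dim\Bbbk Q\varphi\le N(\log_2d)/d\le3N/4 .\qquad∎$$

In the next two lemmas $R=\Bbbk[[t_1,\dots,t_r]]$ has maximal ideal $\mathfrak m$, and $\Omega$ is an algebraic closure of its fraction field. A *valuation* is a real valuation of $\Omega$ which is nonnegative on $R$.

An element $z$ of an $R$-algebra is *integral over* an ideal $\mathfrak a$ of $R$ if $z^n+\alpha_1z^{n-1}+\dots+\alpha_n=0$ with $\alpha_i\in\mathfrak a^i$. In this case
$$z^j\in\mathfrak a^{j-n}R[z]\qquad(j\ge n).\tag1$$
An element $z\in\Omega$ is integral over $\mathfrak a$ if and only if $v(z)\ge v(\mathfrak a)$ for all valuations $v$ (see [9, §6.8]). By the Cayley–Hamilton theorem, a matrix over $R$ is integral over $\mathfrak a$ if all its eigenvalues are.

Let $U=(U_1,\dots,U_r)$ be matrices in $M_l(R)$. It is essential that their number equals $\dim R$. Fix a composition series of $\Omega^l$ under these matrices. Each one-dimensional factor gives a homomorphism $\chi:\Bbbk\langle X_1,\dots,X_r\rangle\to\Omega$, which we call a *character*. The other factors are called *large*.

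**Lemma 3.** *For each integer $C\ge1$ there are $b\ge1$ and $g\in\Bbbk\langle X_1,\dots,X_r\rangle$ with $\overline g\ne0$ and $\deg\overline g\le b$ such that, for every $h\in\Bbbk\langle X_1,\dots,X_r\rangle$, the eigenvalues of $g(U)h(U)$ on the large factors are integral over $\mathfrak m^{Cb}$.*

*Proof.* We may assume that there is a large factor. Let $\mathcal B$ be the image of $\Bbbk\langle X_1,\dots,X_r\rangle$ acting on the direct sum of the large factors, and let $\mathcal C$ be the image of its commutator ideal. The $R$-span $\mathcal A$ of $\mathcal B$ is a quotient of a subalgebra of $M_l(R)$, so it is a finite $R$-module.

By Burnside's theorem, $\Omega\mathcal C$ induces the full matrix algebra on each large factor. Since $\Bbbk$ is infinite, some $\gamma\in\mathcal C$ is invertible on all of them. By the Artin–Rees lemma there is $n\ge1$ such that, for $z\in\mathcal A$ and $\nu\ge n$,
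$$\gamma z\in\mathfrak m^\nu\mathcal A\ \Longrightarrow\ z\in\mathfrak m^{\nu-n}\mathcal A .$$
Put $\mathcal B_\nu=\mathcal B\cap\mathfrak m^\nu\mathcal A$ and $d(\nu)=\dim\mathcal B/\mathcal B_\nu$. The image of $\gamma\mathcal B$ in $\mathcal B/\mathcal B_\nu$ has dimension at least $d(\nu-n)$. Hence
$$\dim\mathcal B/(\mathcal C+\mathcal B_\nu)\le d(\nu)-d(\nu-n).$$
As $d(\nu)=O(\nu^r)$, the right side is $O(\nu^{r-1})$ along an infinite sequence of $\nu$.

The commutative polynomials of degree at most $b=\lfloor\nu/C\rfloor$ form a space of dimension at least $b^r/r!$, which maps linearly to $\mathcal B/(\mathcal C+\mathcal B_\nu)$. For large $\nu$ in our sequence this map has a nonzero kernel. A nonzero element of the kernel has a lift $g$ whose image lies in the ideal $\mathfrak m^\nu\mathcal A$. All elements of this ideal are integral over $\mathfrak m^\nu$ by the determinant trick. ∎

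**Lemma 4.** *After conjugating the $U_i$ by a suitable element of $GL_l(\Bbbk)$, there is a prime ideal $P$ of $R$ of height at most $l^2$ such that:*

(i) *the $U_i$ are simultaneously block triangular modulo $P$;*

(ii) *for each character $\chi$ and each valuation $v$ there is a diagonal block of size one, in position $j$ say, with*
$$v\bigl(\chi(X_i)-(U_i)_{jj}\bigr)\ge v(P)/(pl^2)\qquad(1\le i\le r).$$

*Proof.* The composition series is defined over a finite extension $F'$ of the fraction field of $R$. The integral closure $R'$ of $R$ in $F'$ is a complete local domain, finite over $R$. Choose a valuation ring $\mathcal O$ of $F'$, of any rank, which dominates $R'$ and has residue field $\Bbbk$.

Intersecting the series with $\mathcal O^l$, we find $\Theta\in GL_l(\mathcal O)$ such that the matrices $\Theta^{-1}U_i\Theta$ are block triangular, with the composition factors on the diagonal. After a constant change of basis, $\Theta\equiv1$ modulo the maximal ideal of $\mathcal O$.

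Adjoin the $l^2$ entries of $\Theta-1$ to $R'$, and localize at the centre of $\mathcal O$. By the dimension formula, the resulting catenary local domain $R''$ has dimension $r$. Let $P''$ be a minimal prime over these entries. Then $R''/P''$ has dimension at least $r-l^2$ and is a quotient of $R'$. Hence $P=P''\cap R$ has height at most $l^2$. Since $\Theta\equiv1\pmod{P''}$, we obtain (i).

Let $\varepsilon_1,\dots,\varepsilon_r$ be indeterminates, and put
$$\Phi=\prod_\chi\Bigl(X-\sum_i\varepsilon_i\chi(X_i)\Bigr),\qquad\Psi=\prod_j\Bigl(X-\sum_i\varepsilon_i(U_i)_{jj}\Bigr),$$
where both products run over the blocks of size one. Then $\Phi\equiv\Psi\pmod{P''}$.

Let $\rho<pl$ be the least power of $p$ with $\rho\ge l$. Each $\chi(X_i)$ is an eigenvalue of $U_i$, so $\chi(X_i)^\rho$ is integral and separable over $R$. By the Jordan–Hölder theorem, $\Phi$ is invariant under the automorphisms of $\Omega$ over $R$. Thus $\Phi^\rho$ has coefficients in $R$, and $\Phi^\rho-\Psi^\rho$ has coefficients in $P$. Substituting $X=\sum\varepsilon_i\chi(X_i)$ and applying Gauss's lemma gives
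$$\rho\sum_j\min_iv\bigl(\chi(X_i)-(U_i)_{jj}\bigr)\ge v(P).$$
The sum has at most $l$ terms, and (ii) follows. ∎

All our positive results come from the following construction.

**Lemma 5.** *Let $U,W,H$ be subgroups of a finite $p$-group $G$ such that*
$$U\ne1,\qquad U\cap W=1,\qquad H\cap WU=1,\qquad H\le N_G(W)\cap\langle U,W\rangle .$$
*Then $C_p\wr H$ is involved in $V(\mathbb F_pG)$.*

*Proof.* Let $J_U$ and $J_W$ be the right ideals of $\mathbb F_pG$ generated by the elements $u-1$ $(u\in U)$ and $w-1$ $(w\in W)$. For $h\in H$ we have $h-1\in J_U+J_W$. So there is a unit $y_h\in1+J_U$ with $y_h\equiv h\pmod{J_W}$. Put $\widehat U=\sum_{u\in U}u$ and $x=1+\widehat U$.

Let $v$ be the coset $W$ in the permutation module on the right cosets of $W$. The cosets $Whu$ $(h\in H,\ u\in U)$ are distinct. Hence the vectors $v\alpha+v\beta\widehat U$, where $\alpha,\beta\in\mathbb F_pH$, form a copy of $\mathbb F_pH\oplus\mathbb F_pH$. Since $H$ normalizes $W$, we have $v\alpha J_W=0$. Also $\widehat UJ_U=0$ and $\widehat U^2=0$. Therefore this subspace is invariant under $y_h$ and $x$, and
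$$(\alpha,\beta)y_h=(\alpha h,\beta),\qquad(\alpha,\beta)x=(\alpha,\beta+\alpha).$$
These transformations generate $\mathbb F_pH\rtimes H=C_p\wr H$. ∎

## 2. Proof of Theorem 1

Let $|K|=p^e$, and put
$$r=k(N-1),\qquad s=r-eN,\qquad l=eN^2,\qquad c=2pl^2,\qquad\delta=1/(3p).$$
Let $D$ and $a$ be as in Lemma 1. The numbers $l$ and $c$ do not depend on $k$. As $k\to\infty$ we have $a/k\to(N-1)/(288p^2)>16p$. We may therefore assume that
$$a>16(p-1)k+eN+3+cpl^2 .\tag2$$

The group $A/A_1\cong Q^k$ is elementary abelian of rank $16k$. Choose a basis $a_1,\dots,a_r$ of $A$ such that $pa_1,\dots,pa_{16k},a_{16k+1},\dots,a_r$ is a basis of $A_1$. The completed group algebra of $A\otimes\mathbb Z_p$ is $S=K[[t_1,\dots,t_r]]$, where $t_i=a_i-1$. Let $\mathfrak n$ be its maximal ideal, and let $\Lambda=S*Q$ be the skew group ring. For $G=G(k,q)$ we have $KG=\Lambda/\mathfrak i\Lambda$, where
$$\mathfrak i=(t_1^{pq},\dots,t_{16k}^{pq},t_{16k+1}^q,\dots,t_r^q)\supseteq\mathfrak n^\tau,\qquad\tau=\bigl(r+16(p-1)k\bigr)q .$$

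The ring $\Lambda$ is a free right $S$-module with basis $Q$, and left multiplication embeds it in $M_N(S)$. The entries of the matrix of $y\in\Lambda$ satisfy
$$y_{gx,hx}=(y_{g,h})^x\qquad(g,h,x\in Q).\tag3$$
This induces an embedding of $KG$ in $M_N(S/\mathfrak i)$.

Call a tuple $y=(y_1,\dots,y_r)$ of units of $\Lambda$ *admissible* if $y_1,\dots,y_s\in1+\mathfrak n\Lambda$. The admissible tuples form a compact set. Each $y_i$ defines an $S$-linear operator $z\mapsto y_i^{-1}zy_i-z$ on $M_N(S)$. Extend scalars from $\mathbb F_p$ to $\Bbbk$ and complete. We obtain an operator $U_i\in M_l(R)$ on
$$\bigoplus_{\sigma:K\to\Bbbk}M_N(R)\cong R^l .$$

**Lemma 6.** *Let $k$ be large. For every admissible $y$ there are a prime ideal $P$ of $R$ of height at most $l^2$, a polynomial $H\in\Bbbk\langle X_1,\dots,X_r\rangle$ and an integer $w\ge1$ such that:*

(i) *the entries of $H(U)$ lie in $\mathfrak b^{w(D+a-1)}$, where $\mathfrak b=P+\mathfrak m^c$;*

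(ii) *$\operatorname{in}(\overline H)=\mu^{cw}\mu'$, where $\mu$ is squarefree of degree $D$ and $\deg\mu'\le cw/(D+a)$.*

*Proof.* Choose $P$ and a constant basis of $R^l$ as in Lemma 4. Let $Y$ be the space of linear forms in $x_1,\dots,x_s$. For $u\in Y$ write $u(U)$ for the corresponding combination of $U_1,\dots,U_s$. Its entries lie in $\mathfrak m$. For each diagonal block $j$ of size one put
$$L_j=\{u\in Y\mid u(U)_{jj}\in\mathfrak m^2\}.$$
We claim that $\dim L_j\ge\delta s$.

Let $Z=(\mathfrak m/\mathfrak m^2)^*$. As a $Q$-module, $Z\cong(A\otimes\Bbbk)^*$ is the sum of $k$ copies of $\Bbbk Q/\operatorname{soc}(\Bbbk Q)$. The linear parts of the matrices $\sigma(y_i)$, $i\le s$, define linear maps $n_\sigma:Y\otimes Z\to M_N(\Bbbk)$. The linear part of $u(U)$, evaluated at $\zeta\in Z$, is $-\bigoplus_\sigma\operatorname{ad}n_\sigma(u\otimes\zeta)$. Its $(j,j)$ entry is a linear form $\varphi_j$ on $Y\otimes Z$. By (3), the characteristic polynomial of $n_\sigma$ is $Q$-invariant, where $Q$ acts on the factor $Z$.

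Since $R$ is regular, $(P+\mathfrak m^2)/\mathfrak m^2$ has dimension at most $l^2$. Intersecting the $Q$-translates of its annihilator gives a submodule $Z_1\subseteq Z$ of codimension at most $Nl^2$. On $E=Y\otimes Z_1$ the operator $-\bigoplus_\sigma\operatorname{ad}n_\sigma$ is block triangular, by Lemma 4(i). So at each point of $E$ the value of $\varphi_j$ is one of its eigenvalues. As $E$ is an irreducible variety, $\varphi_j|_E$ is a difference of two roots of $\det(X-n_\sigma|_E)$ for a single $\sigma$.

By Lemma 2 there is an ideal $\mathfrak a$ of $\Bbbk Q$ of dimension at least $N/(2p)$ such that $\varphi_j$ vanishes on $Y\otimes\mathfrak aZ_1$. We have
$$\dim\mathfrak aZ_1\ge\dim\mathfrak aZ-N^2l^2\ge k\Bigl(\frac N{2p}-1\Bigr)-N^2l^2 .$$
Now $L_j$ is the left kernel of $\varphi_j$ as a bilinear form on $Y\times Z$. Hence $\dim L_j\ge\dim\mathfrak aZ_1-eN$. This exceeds $\delta s$ for large $k$, which proves the claim.

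Lemma 1 gives a form $f$ of degree $D$ which lies in every $(L_j)^a$ and has a squarefree initial monomial $\mu$. Let $v$ be a valuation, and write $v(\mathfrak b)=c\beta$. Then $v(\mathfrak m)\ge\beta$ and $v(P)\ge c\beta$. By Lemma 4(ii), for each character $\chi$ there is $j$ with $v\bigl(\chi(u)-u(U)_{jj}\bigr)\ge2\beta$ for all $u\in Y$. Thus $v(\chi(u))\ge\beta$ on $Y$ and $v(\chi(u))\ge2\beta$ on $L_j$. It follows that
$$v(\chi(f))\ge(D+a)\,v(\mathfrak b)/c .\tag4$$

Take $g$ and $b$ from Lemma 3 with $C=(D+a)^2$. Let $\tilde f$ be a noncommutative lift of $f$, and put $n=(D+a)b$ and $F=g\tilde f^{\,n}$. All eigenvalues of $F(U)^c$ are integral over $\mathfrak b^{n(D+a)}$. For the characters this follows from (4), since $\chi(g)$ is integral over $R$. For the large factors it follows from Lemma 3, since $\mathfrak m^c\subseteq\mathfrak b$.

By (1), the entries of $F(U)^{cj}$ lie in $\mathfrak b^{nj(D+a-1)}$ for large $j$. We may take $H=F^{cj}$, $w=nj$ and $\mu'=\operatorname{in}(\overline g)^{cj}$. ∎

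We now prove the theorem. Fix a large $k$. Suppose that for infinitely many $q$ some subgroup $W$ of $V=V(KG)$, where $G=G(k,q)$, maps onto $C_p\wr G'$. Let $B$ be the preimage of the base group. Put $V_0=V$ and $V_m=1+\mathfrak n^mKG$ for $m\ge1$. Then $[V_m,V_1]\subseteq V_{m+1}$.

The group $V/V_1\cong V(KQ)$ has order less than $p^{eN}$. Hence we can choose $y_1,\dots,y_r\in W$ which map to a basis of the top group $G'\cong C_q^{\,r}$, with $y_1,\dots,y_s\in V_1$. The base group is then the regular module of
$$\mathbb F_p[x_1,\dots,x_r]/(x_1^q,\dots,x_r^q),$$
where $x_i$ acts by commutation with $y_i$.

Lift $(y_1,\dots,y_r)$ to an admissible tuple $y^{(q)}$. Passing to a subsequence, we may assume that $y^{(q)}$ converges. Apply Lemma 6 to the limit. Since $\mathfrak b$ contains a power of $\mathfrak m$, condition (i) of that lemma also holds for $y^{(q)}$ when $q$ is large, with the same $P$, $H$ and $w$. From now on $U$ belongs to $y^{(q)}$, and $O(1)$ denotes a quantity bounded independently of $q$.

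Put
$$\nu=\Bigl\lfloor\frac{(q-1)(D+a)}{cw(D+a+1)}\Bigr\rfloor .$$
By Lemma 6(ii), all exponents in $\operatorname{in}(\overline H^{\,\nu})$ are at most $q-1$. Let $f_0$ be the monomial in $x_1,\dots,x_s$ which raises the exponents of these $s$ variables to exactly $q-1$. Then $\overline H^{\,\nu}f_0\ne0$ in $\Bbbk G'$, and
$$m=\deg f_0\ge(s-D-1)(q-1).$$

For large $k$ and $q$ we have $m\ge3rq/4$ and $\tau\le3rq/2$. Thus $(\mathfrak n^mKG)^2=0$. So the map $1+z\mapsto z$ identifies $B\cap V_m$ with an $\mathbb F_p$-subspace of $\mathfrak n^mKG$, compatibly with conjugation by $W$. The image of $B\cap V_m$ in the base group contains $f_0\mathbb F_pG'$. We shall therefore have a contradiction once we show that
$$H(U)^\nu\,\mathfrak m^mR^l\subseteq\mathfrak iR^l ,$$
for this forces $\overline H^{\,\nu}f_0=0$ in $\Bbbk G'$.

Let $P^{[pq]}$ be the ideal generated by the $pq$-th powers of the elements of $P$. It is $P$-primary, because Frobenius is flat on $R$. After localizing at $P$, the ideal $P$ is generated by at most $l^2$ elements. Hence
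$$P^{l^2pq}\subseteq P^{[pq]}\subseteq\mathfrak iR .\tag5$$
By Lemma 6(i) and (5), the entries of $H(U)^\nu$ lie in $\mathfrak iR+\mathfrak m^{m'}$, where
$$m'=c\nu w(D+a-1)-cl^2pq\ge(D+a-2-cpl^2)q-O(1).$$
Consequently
$$m+m'\ge(s+a-3-cpl^2)q-O(1).$$
By (2) this is at least $\tau$ for large $q$. Since $\mathfrak m^\tau\subseteq\mathfrak iR$, the required inclusion follows. ∎

## 3. Proof of Theorem 2

Let $g_1,\dots,g_d$ be free generators of $G$, and put $r=\binom d2$. Then $G'\cong C_p^{\,r}$. For the lower bound, apply Lemma 5 with $U$ generated by the first $\lfloor d/2\rfloor$ generators, $W$ generated by the others, and $H=[U,W]$. Here $G'=U'\times W'\times H$, so the hypotheses hold, and $H$ has rank $\lfloor d^2/4\rfloor\ge r/2$.

For the upper bound we use the polynomial ring $\mathcal P$ over $\mathbb F_p$ in variables $t_a$ and $z_{ab}$ $(a<b)$. Put $z_{ba}=-z_{ab}$ and $z_{aa}=0$. Give $\mathcal P$ the Poisson bracket for which $\{t_a,t_b\}=z_{ab}$ and the $z_{ab}$ are central. Let $\mathcal S$ be the space of quadratic forms in the $t_a$, of dimension $n=d(d+1)/2$. For $u\in\mathcal S$ put $\xi_u=\{u,\cdot\}$.

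A *relation* for $u_1,\dots,u_m\in\mathcal S$ is a nonzero form $\overline F$, where $F\in\mathbb F_p\langle X_1,\dots,X_m\rangle$ is homogeneous and $F(\xi_{u_1},\dots,\xi_{u_m})=0$.

**Lemma 7.** *If $d$ is large, independently of $p$, and $m\ge(1-10^{-6})n$, then any $u_1,\dots,u_m\in\mathcal S$ have a relation of degree $1$ or $5$ with a squarefree initial monomial.*

*Proof.* Let $\mathcal R$ be the kernel of the map $\mathcal S^{\otimes5}\to\operatorname{End}(\mathcal P)$ defined by $\xi$, and let $\overline{\mathcal R}$ be its image in $\operatorname{Sym}^5\mathcal S$. Write $w_{ab}$ for $t_at_b$ regarded as a generator of $\operatorname{Sym}\mathcal S$. Put $\pi_a=\{t_a,\cdot\}$ and $Y_{ab}=\xi_{t_at_b}=t_a\pi_b+t_b\pi_a$.

With all indices in $\{1,2,3\}$, set
$$c_1=z_{23},\quad c_2=z_{31},\quad c_3=z_{12},\qquad A_a=\sum_bc_bY_{ab}.$$
Then
$$\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,Y_{1,\sigma1}Y_{2,\sigma2}Y_{3,\sigma3}=2A_1Y_{23}-3A_2Y_{13}+2A_3Y_{12}+4c_1A_1-c_3A_3 .\tag6$$
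To check this, put $t=\sum c_at_a$ and $\pi=\sum c_a\pi_a$. The $\pi_a$ commute with each other, and $\pi_at_b=t_b\pi_a+z_{ab}$. Moving them to the right turns both sides of (6) into
$$\begin{aligned}&4(t_1t_3\pi_2\pi+t_2t\pi_1\pi_3)-(t_1t_2\pi_3\pi+t_3t\pi_1\pi_2)-(t_2t_3\pi_1\pi+t_1t\pi_2\pi_3)\\&\qquad+4c_3t\pi_3+4c_1t_1\pi-c_1t\pi_1-c_3t_3\pi .\end{aligned}$$

We also have $Y_{ab}Y_{aa}-Y_{aa}Y_{ab}=2z_{ba}Y_{aa}$. Since $p$ is odd, for $(i,j,k)\ne(0,0,0)$ the operator
$$c_1^ic_2^jc_3^kY_{11}Y_{22}=(c_2^jc_3^kY_{11})(c_1^iY_{22})$$
is the value of an element of degree $i+j+k+2$ in the commutator ideal of the tensor algebra of $\mathcal S$. Multiplying (6) on the right by $Y_{11}Y_{22}$, we obtain
$$\det(w_{ab})_{1\le a,b\le3}\cdot w_{11}w_{22}\in\overline{\mathcal R}.$$

Every linear substitution in the $t_a$ extends to a derivation of the Poisson algebra $\mathcal P$. Thus $\overline{\mathcal R}$ is stable under the polarization operators. Polarize the index $1$ to $1,4,5,6$, the index $2$ to $2,7,8,9$, and the index $3$ to $3,10$. The result is multilinear in ten indices, and its coefficient at $w_{14}w_{56}w_{27}w_{89}w_{3,10}$ is $2^7\ne0$. Renaming the indices gives $\dim\overline{\mathcal R}\ge\binom d{10}$.

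If the $u_i$ are linearly dependent, they have a relation of degree $1$. Otherwise let $\mathcal T$ be their span. Then $\mathcal T^{\otimes5}$ has codimension at most $5\cdot10^{-6}n^5$ in $\mathcal S^{\otimes5}$. So the image of $\mathcal R\cap\mathcal T^{\otimes5}$ in $\operatorname{Sym}^5\mathcal T$ has dimension at least $\binom d{10}-5\cdot10^{-6}n^5$. Since $\binom d{10}/n^5\to32/10!>8\cdot10^{-6}$, this exceeds $n^4$ for large $d$. At most $n^4$ monomials of degree $5$ in $m$ variables fail to be squarefree, and the lemma follows. ∎

In $\mathbb F_pG$ give $g_a-1$ weight $1$ and $[g_a,g_b]-1$ weight $3$. Let $F_m$ be the span of the products of these elements of total weight at least $m$. Then $F_1=I(\mathbb F_pG)$, and $F_m=0$ for large $m$. The group commutators are central, and
$$g_ag_b-g_bg_a\equiv[g_a,g_b]-1\pmod{F_4}.$$
Hence Lie commutators of $F_i$ with $F_j$ lie in $F_{i+j+1}$. The associated graded ring, with the induced bracket, is a quotient of $\mathcal P$ in which the $p$-th powers of all the variables vanish. In particular,
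$$F_m=0\quad\text{for }m>(p-1)(d+3r).\tag7$$
Put $V_m=1+F_m$. Then $[V_i,V_j]\subseteq V_{i+j+1}$, and group commutators induce the Poisson bracket on the factors $V_m/V_{m+1}\cong F_m/F_{m+1}$.

Suppose that $W\le V_1$ maps onto $C_p\wr E$, where $E$ has rank $s\ge(1-10^{-8})r$. Let $M$ be the base group and $B$ its preimage, and let $M_m$ be the image of $B\cap V_m$. Since $V_1/V_2$ has rank $d$, we can choose $y_1,\dots,y_s\in W$ mapping to a basis of $E$, with $y_1,\dots,y_{s-d}\in V_2$. For $i\le s-d$ let $u_i\in\mathcal S$ represent $y_i-1$ modulo $F_3$.

Let $x_i\in\mathbb F_pE$ act on $M$ by commutation with $y_i$. Then $x_iM_m\subseteq M_{m+2}$ for all $i$, and $x_iM_m\subseteq M_{m+3}$ for $i\le s-d$. In the latter case the induced map on $\bigoplus M_m/M_{m+1}$ comes from $-\xi_{u_i}$. So a relation of degree $j$ for the $u_i$ maps $M_m$ into $M_{m+3j+1}$.

Apply Lemma 7 repeatedly, each time discarding the variables of the initial monomial just found. For large $d$ this can be done $h=\lfloor10^{-7}r\rfloor$ times, since $s-d-5h\ge(1-10^{-6})n$. We obtain relations $f_1,\dots,f_h$ whose initial monomials are squarefree and pairwise coprime.

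Multiply $(f_1\cdots f_h)^{p-1}$ by the $(p-1)$-th powers of the variables that occur in none of these initial monomials. The product has initial monomial $(x_1\cdots x_s)^{p-1}$, so it does not annihilate $M=M_1$. It raises the filtration by at least $(p-1)(3s-d+h)$. Thus (7) gives
$$h<2d+3(r-s)\le2d+3\cdot10^{-8}r,$$
which is false for large $d$. ∎

## 4. Proof of Theorem 3

(i) Write $A=G'\times W$. Since $G'$ lies in the Frattini subgroup, $\langle Q,W\rangle=G$. Lemma 5 applies with $U=Q$ and $H=G'$.

(ii) Let $C$ be the external direct product $A\times Q$. In $G\times C$ put
$$W=\{(a,a,1)\mid a\in A\},\qquad U=\{(g,1,g)\mid g\in Q\},\qquad H=G'\times1\times1 .$$
Since $G'=[A,Q]\le A$, we have $H=[W,U]$, and the hypotheses of Lemma 5 hold. Thus there are $y_1,\dots,y_m\in V(\mathbb F_p[G\times C])$ generating a group which maps onto $C_p\wr G'$. Write $y_i=c_iz_i$, where $c_i$ is a unit of the central subalgebra $\mathbb F_pC$ and $z_i\in1+\mathbb F_pC\otimes I(\mathbb F_pG)$.

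Let $\Gamma$ be the group generated by the generic elements
$$\gamma_i=1+\sum_{g\ne1}\xi_{i,g}(g-1)\qquad(1\le i\le m),$$
where the $\xi_{i,g}$ are commuting indeterminates over $\mathbb F_p$. It is finitely generated and nilpotent of finite exponent, hence finite. A specialization of the indeterminates in $K$ embeds $\Gamma$ in $V(KG)$ provided that it avoids the zeros of one nonzero polynomial. Such a specialization exists when $K$ is infinite or large enough. It remains to show that $C_p\wr G'$ is a quotient of $\Gamma$.

Let $q$ be the exponent of $G'$. The group $G'$ is abelian, so some $c=[a,g]$ with $a\in A$, $g\in Q$ has order $q$. For an indeterminate $\eta$, the coefficient of $\eta$ in $(a+\eta(g-1))^q$ is
$$ga^{q-1}(1+c+\dots+c^{q-1})\ne0 .$$
Since $a+\eta(g-1)$ is a specialization of $\gamma_i$, the order of $\gamma_i$ is divisible by $pq$.

Let $w$ be a word with $w(\gamma_1,\dots,\gamma_m)=1$. Write $w=X_1^{n_1}\cdots X_m^{n_m}w'$, with $w'$ in the commutator subgroup of the free group. Specializing all the other generators to $1$ shows that $\gamma_i^{n_i}=1$. Hence $pq$ divides $n_i$, and $w'(\gamma_1,\dots,\gamma_m)=1$. The $z_i$ are specializations of the $\gamma_i$ and the $c_i$ are central, so
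$$w'(y_1,\dots,y_m)=w'(z_1,\dots,z_m)=1 .$$
The exponent of $C_p\wr G'$ divides $pq$. Therefore the images of the $y_i$ in $C_p\wr G'$ satisfy $w=1$, and $C_p\wr G'$ is a quotient of $\Gamma$. ∎
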